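# A short proof that the generator of a Lévy-driven SDE determines its postintervention distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokol and Hansen showed that two Lévy-driven stochastic differential equations with the same generator have the same postintervention distributions. We give a short, self-contained proof. Its only input from stochastic calculus is that a stochastic integral is the limit of its Riemann sums. It does not use uniqueness of Lévy triplets, martingale problems, or any quoted convergence or uniqueness theorem for SDEs. It needs only one of the two coefficients to be Lipschitz, which is how the theorem is stated, whereas the original argument needs both.

## 1. The theorem

We use the setting of Sokol and Hansen [9]. Let $Z$ be a $d$-dimensional Lévy process on a filtered probability space satisfying the usual conditions. Thus $Z$ is adapted and càdlàg, and $Z_{s+h}-Z_s$ is independent of $\mathcal F_s$ and has the law of $Z_h$. We have $Ee^{iv\cdot Z_h}=e^{h\psi(v)}$, where

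$$
\psi(v)=iv\cdot\alpha-\tfrac12\,v\cdot Cv+\int\big(e^{iv\cdot z}-1-1_D(z)\,iv\cdot z\big)\,\nu(dz). \tag{1}
$$

Here $(\alpha,C,\nu)$ is the Lévy triplet of $Z$ relative to a bounded neighbourhood $D$ of $0$. Recall that $\operatorname{Re}\psi\le0$ and $|\psi(v)|=O(1+|v|^2)$.

Let $a:\mathbb R^p\to\mathbb R^{p\times d}$ be continuous. This is the standing assumption on coefficients in [9, Section 2]. Consider the equation $dX_t=a(X_{t-})\,dZ_t$ with an $\mathcal F_0$-measurable initial value $X_0$. Its *generator* [9, Definition 5.1] is defined for $f\in C_0^2(\mathbb R^p)$ by

$$
\begin{aligned}
Af(x)={}&\nabla f(x)\cdot a(x)\alpha+\tfrac12\operatorname{tr}\big(a(x)Ca(x)^\top\nabla^2f(x)\big)\\
&+\int\big(f(x+a(x)z)-f(x)-1_D(z)\,\nabla f(x)\cdot a(x)z\big)\,\nu(dz).
\end{aligned}\tag{2}
$$

Fix $m\le p$ and $\zeta:\mathbb R^{p-1}\to\mathbb R$. Let $\pi:\mathbb R^p\to\mathbb R^{p-1}$ delete the $m$th coordinate, and let $\iota(y)\in\mathbb R^p$ be $y$ with $\zeta(y)$ inserted in position $m$. The intervention $X^m:=\zeta(X^{-m})$ produces the *postintervention equation* [9, Definition 2.4]

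$$
Y_t=\pi X_0+\int_0^t b(Y_{s-})\,dZ_s,\qquad b(y)=\pi\,a(\iota(y)). \tag{3}
$$

A solution is an adapted càdlàg process satisfying (3). The full $p$-dimensional postintervention process is $\iota(Y)$.

Now take a second equation $d\tilde X_t=\tilde a(\tilde X_{t-})\,d\tilde Z_t$ of the same kind in $\mathbb R^p$. Its Lévy process may have a different dimension and be defined on a different filtered space. We mark the associated objects with a tilde.

**Theorem** ([9, Theorem 5.3]). *Suppose that $A=\tilde A$, that $a$ and $\zeta$ are Lipschitz, and that $X_0\overset d=\tilde X_0$. Let $Y$ and $\tilde Y$ be any solutions of the two postintervention equations. Then $Y$ and $\tilde Y$ have the same law, and hence so do $\iota(Y)$ and $\iota(\tilde Y)$.*

There is no assumption of boundedness, nondegeneracy or finite moments. In [9], postintervention distributions are defined under the assumption that solutions exist and are unique. We do not assume uniqueness.

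## 2. Previous work and what is new

**The known proof.** Sokol and Hansen [9, Appendix A] argue as follows.

1. They rewrite the generator using an image Lévy measure and a new truncation (Lemma A.2).
2. They recover the drift, covariance and jump measure from the generator (Lemma A.3, whose proof is sketched).
3. They reassemble these into the characteristic function of an Euler step, and deduce that the two intervened Euler schemes have the same law (Lemmas A.1 and 4.5).
4. They pass to the limit by the convergence theorem for Euler schemes of semimartingale SDEs (Lemma 4.4, which quotes [7, Corollary to Theorem V.16]).

The analytic work lies in the last item, which rests on the stability theory of SDEs. This is the simplest proof I know of in the literature. Wang et al. [10] quote the theorem without reproving it. The recent work of Boeken and Mooij [2] concerns different questions, namely Markov properties and do-calculus.

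**Other routes.** One could show by Itô's formula that $Y$ and $\tilde Y$ solve the same martingale problem. One would then invoke the equivalence of martingale problems and SDEs with jumps [5], pathwise uniqueness, and the Yamada–Watanabe theorem [6]. This moves the difficulty into deeper theorems. The Euler approximation theorem of Böttcher and Schnurr [3] assumes a Feller process with bounded symbol and with $C_c^\infty$ as a core, so it does not cover the present setting.

**What is new.** We apply the hypothesis to the Riemann sums of the actual solution. Term by term, a Riemann sum for the second equation can be rewritten as a sum with the coefficient and the noise law of the first. So every solution of either equation satisfies the same recursion, up to a remainder that tends to zero. The resulting proof improves on [9] in three ways.

- Items 1 and 2 and the computation in item 3 are replaced by one inequality, (4) below. The exponent $\psi$ is never taken apart.
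- The theorem quoted in item 4 is replaced by the expansion of one square, (10) below. We need no Itô formula, maximal inequality, Lévy–Itô decomposition or moment bound for the solution.
- The coefficient $\tilde a$ need not be Lipschitz. The statement in [9] does not require this, but item 4 uses it, and the authors may have intended it. Our proof covers both readings.

**Credit for ideas.** The Euler chain as a common reference comes from [9], where it is credited to Steffen Lauritzen. The function $\psi(a(x)^\top u)$ in Step 1 is, up to sign, the known symbol of the SDE [8]. Step 2 is an elementary discrete analogue of the classical reconstruction of driving noise with auxiliary randomness (see the introduction of [5]). Step 3 follows the principle that consistency and stability imply convergence; see [1] for its use with SDEs.

## 3. Proof

We use two textbook facts. Neither concerns differential equations.

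**(R) Riemann sums** [7, Theorem II.21]. If $Z$ is a semimartingale and $G$ is adapted and càdlàg, then for each $t$, as $h\to0$,

$$
\max_{k\le t/h}\Big|\int_0^{kh}G_{s-}\,dZ_s-\sum_{j<k}G_{jh}\,(Z_{(j+1)h}-Z_{jh})\Big|\longrightarrow0\quad\text{in probability.}
$$

**(S) Sampling from a conditional law** [4, Theorem 6.10]. Let $(\eta,V)$ be a pair of random vectors. Let $\eta'\overset d=\eta$, and let $\theta$ be uniform on $[0,1]$ and independent of $\eta'$. Then there is a Borel function $F$ such that $(\eta',F(\eta',\theta))\overset d=(\eta,V)$.

The map $b$ is Lipschitz, say with constant $L$ in the operator norm, and $\tilde b$ is continuous. In any dimension, $\chi$ denotes a smooth compactly supported function with $0\le\chi\le1$ and $\chi=1$ on the closed unit ball.

### Step 1. The generator determines the law of one step

Fix $x,u\in\mathbb R^p$ and put $f_n(x+y)=e^{iu\cdot y}\chi(y/n)$. Near $x$ this function is a pure exponential, so comparing (2) with (1) gives

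$$
\big|Af_n(x)-\psi(a(x)^\top u)\big|
=\Big|\int e^{iu\cdot a(x)z}\big(\chi(a(x)z/n)-1\big)\,\nu(dz)\Big|
\le\nu\{z:|a(x)z|>n\}. \tag{4}
$$

The right side tends to $0$ as $n\to\infty$. Hence $A=\tilde A$ implies $\psi(a(x)^\top u)=\tilde\psi(\tilde a(x)^\top u)$, so $a(x)Z_h$ and $\tilde a(x)\tilde Z_h$ have the same characteristic function. Taking $x=\iota(y)$ and applying $\pi$, we get

$$
b(y)Z_h\overset d=\tilde b(y)\tilde Z_h\qquad\text{for all } y\in\mathbb R^{p-1},\ h>0. \tag{5}
$$

### Step 2. Rewrite the Riemann sums of $\tilde Y$ in terms of $b$ and $Z$

Adjoin to the space of $\tilde Y$ i.i.d. uniform variables $\theta_0,\theta_1,\dots$, independent of everything else. Fix a step size $h$, which we suppress in the notation, and put

$$
y_k=\tilde Y_{kh},\qquad \xi_k=\tilde b(y_k)\,(\tilde Z_{(k+1)h}-\tilde Z_{kh}).
$$

We construct random vectors $U_0,U_1,\dots$ such that, writing $H_k=(y_0,\dots,y_k,U_0,\dots,U_{k-1})$ for the history,

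$$
\xi_k=b(y_k)U_k\ \text{ a.s.},\qquad U_k\overset d=Z_h,\qquad U_k\text{ is independent of }H_k. \tag{6}
$$

Suppose that each $U_j$ with $j<k$ has been constructed as a Borel function of $(H_j,\xi_j,\theta_j)$. Then $H_k$ is measurable with respect to $\tilde{\mathcal F}_{kh}\vee\sigma(\theta_0,\dots,\theta_{k-1})$, so it is independent of $\tilde Z_{(k+1)h}-\tilde Z_{kh}$. Let $V$ be a copy of $Z_h$ independent of $H_k$. Conditioning on $H_k$ and using (5) gives $(H_k,\xi_k)\overset d=(H_k,b(y_k)V)$. By (S) there is a Borel function $U_k$ of $(H_k,\xi_k,\theta_k)$ with

$$
(H_k,\xi_k,U_k)\overset d=(H_k,\,b(y_k)V,\,V).
$$

This identity contains all three assertions of (6).

Define $r_k$, a function of $H_k$, by

$$
y_k=y_0+\sum_{j<k}b(y_j)U_j+r_k. \tag{7}
$$

By (6), the sum in (7) equals $\sum_{j<k}\xi_j$. This is the Riemann sum for $\int_0^{kh}\tilde b(\tilde Y_{s-})\,d\tilde Z_s=y_k-y_0$. Since $\tilde b(\tilde Y)$ is adapted and càdlàg, (R) gives, for each $t$,

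$$
\max_{k\le t/h}|r_k|\longrightarrow0\quad\text{in probability as }h\to0. \tag{8}
$$

### Step 3. The remainder can be dropped

Let $(x_k)$ solve (7) without the remainder:

$$
x_0=y_0,\qquad x_{k+1}=x_k+b(x_k)U_k.
$$

Fix a dyadic rational $t\ge0$. Let $h\to0$ along powers of $2$, so that $N=t/h$ is eventually an integer. We claim that $y_N-x_N\to0$ in probability.

Put $g_k=y_k-r_k-x_k$ and $M_k=b(y_k)-b(x_k)$. These are functions of $H_k$, and

$$
g_0=0,\qquad g_{k+1}=g_k+M_kU_k,\qquad \|M_k\|\le L\,(|g_k|+|r_k|).
$$

By (8), it suffices to show that $g_N\to0$ in probability.

Since $Z_h$ may have no moments, fix $K>0$ and introduce the cutoff $w(z)=\chi(z/K)$. There is a constant $c$, independent of $h$, such that

$$
\big|E[w(Z_h)Z_h]\big|\le ch,\qquad E\big[w(Z_h)|Z_h|^2\big]\le ch. \tag{9}
$$

Indeed, each of $w(z)z_j$ and $w(z)|z|^2$ is a function $\varphi\in C_c^\infty$ with $\varphi(0)=0$. Write $\varphi(z)=\int e^{iv\cdot z}\hat\varphi(v)\,dv$ with $\hat\varphi$ rapidly decreasing. Then $|E\varphi(Z_h)|=\big|\int(e^{h\psi}-1)\hat\varphi\big|\le h\int|\psi\hat\varphi|$.

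Fix $\varepsilon>0$ and put

$$
S_k=|g_k|^2+\varepsilon^2,\qquad W_k=\prod_{j<k}w(U_j)\,1_{\{|r_j|\le\varepsilon\}}.
$$

Both are functions of $H_k$. On the event $\{|r_k|\le\varepsilon\}$ we have $\|M_k\|\le2L\sqrt{S_k}$. Expanding $|g_k+M_kU_k|^2$ and using (6) and (9), we get on this event

$$
E\big[w(U_k)S_{k+1}\mid H_k\big]\le S_k+2ch\,|g_k|\,\|M_k\|+ch\,\|M_k\|^2\le(1+\lambda h)S_k, \tag{10}
$$

where $\lambda=4cL(1+L)$. Multiplying by $W_k1_{\{|r_k|\le\varepsilon\}}$ and taking expectations gives $E[W_{k+1}S_{k+1}]\le(1+\lambda h)E[W_kS_k]$. Since $W_0S_0=\varepsilon^2$, it follows that

$$
E[W_NS_N]\le e^{\lambda t}\varepsilon^2.
$$

Now $W_N=1$ unless $|r_k|>\varepsilon$ or $|U_k|>K$ for some $k<N$. By (6), the $U_k$ have the same joint law as the increments $Z_{(k+1)h}-Z_{kh}$. So for $\delta>0$, Markov's inequality gives

$$
P(|g_N|>\delta)\le\frac{e^{\lambda t}\varepsilon^2}{\delta^2}+P\Big(\max_{k\le N}|r_k|>\varepsilon\Big)+P\Big(2\sup_{s\le t}|Z_s|>K\Big).
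$$

The constant $\lambda$ depends on $K$ but not on $h$ or $\varepsilon$. Let $h\to0$, then $\varepsilon\to0$, then $K\to\infty$. This proves the claim.

### Conclusion

By Step 3, for dyadic $t_1,\dots,t_l$ the law of $(\tilde Y_{t_1},\dots,\tilde Y_{t_l})$ is the weak limit of the laws of $(x_{t_1/h},\dots,x_{t_l/h})$. By (6), the $U_k$ are i.i.d. copies of $Z_h$, independent of $x_0\overset d=\pi X_0$. So this limit depends only on $b$ and on the laws of $Z$ and $\pi X_0$.

The hypotheses also hold when the second equation is taken to be the first. The same limit is therefore the law of $(Y_{t_1},\dots,Y_{t_l})$. Since both processes are right-continuous, $Y$ and $\tilde Y$ have the same law. ∎

## 4. Remarks

**1. If both coefficients are Lipschitz, (S) is not needed.** In this case, which is the one the argument of [9] covers, treat each equation separately. Use its own coefficient, and let $U_k$ be the increments of its own noise, so that (6) is immediate. Step 3 shows that each solution is the limit of its own chain, and (5) says that the two chains have the same transition kernel.

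**2. The hypotheses do not force $\tilde b$ to be Lipschitz.** Let $Z$ and $\tilde Z$ be planar Brownian motions, let $a(x)$ be the identity matrix, and let $\tilde a(x)$ be the rotation through the angle $|x_1|^{1/2}$. Both generators equal $\frac12\Delta$. For $m=2$ we get $\tilde b(y)=(\cos|y|^{1/2},-\sin|y|^{1/2})$, which is not Lipschitz near $0$. So [9, Lemma 4.4] does not apply to the second equation, while the proof above does.

**3. The same proof gives more.** Steps 2 and 3 use only (5), that $b$ is Lipschitz, and that $\tilde b$ is continuous. Step 1 uses only that $\pi$ is linear and that $Af(x)=\tilde Af(x)$ for $f\in C_c^\infty$ and $x$ in the range of $\iota$. So the generators need to agree only on the graph of $\zeta$, and the proof applies unchanged to simultaneous interventions on several coordinates.
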